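\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\tc}{\tilde{c}}
\newcommand{\dc}{d_{\tilde{c}}}

\begin{document}

\title{The Exact Price of Uncertainty in Present-Biased Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penalty fees can keep a present-biased person from abandoning a project, but the right fees depend on how biased she is.
Albers and Kraft introduced the price of uncertainty to measure the additional reward needed when the bias is only known to lie in a set $B \subset (0,1]$.
They placed its worst-case value between $1.1$ and $2$.
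We show that this value is exactly $\rho = 1.9093\ldots$, the solution of $\ln(\rho/(2-\rho)) = 2 + 2/\rho$.
The same constant is the approximation threshold for optimal fees: every ratio above $\rho$ can be achieved in polynomial time, and no ratio below $\rho$ can be achieved unless ${\rm P}={\rm NP}$, even if the bias is known.
The previous bounds were $2$ and $1.08192$.
Finally, if the bias may vary within $B$ over time, we show that the worst-case loss is exactly $\tau = \max B/\min B$ for every $\tau \geq 4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

People who give too much weight to the present tend to put off work until it has grown too large to face.
A fee for postponing is a natural remedy.
However, such a fee has a cost even if nobody ever pays it, because it makes the project look harder from a distance.
A small example shows this effect.

Carol and Dave each write a term paper whose completion is worth $40$ to them.
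The first week is spent reading, at an effort of $7$.
They may then write steadily, at efforts of $6$ and $8$ in the second and third week, or rest in the second week and make an effort of $12$ in the third.
Carol scales everything that lies in the future by $1/4$, and Dave scales it by $1/2$.
Both do the reading; Carol barely so, as her anticipated effort $7 + 12/4$ equals her anticipated reward $40/4$.
Both rest in the second week.
In the third week Dave finishes, whereas Carol compares $12$ to $10$ and gives up.

A fee of more than $5$ for resting would make Carol write steadily.
But it also spoils her original plan.
In the first week she now anticipates an effort of $7 + 14/4$, and she does not start unless the reward is raised to $42$.
In a long project many such fees add up, and a designer who does not know whom she is facing must impose all fees that anybody needs.
On the other hand, she need not deter everybody from every detour: Dave may safely be left to rest.
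In this work we determine how these two effects balance in the worst case.

\subsection{Related Work}

We use the framework of Kleinberg and Oren~\cite{KO}, in which a naive agent in the sense of Akerlof~\cite{A} walks through a task graph and discounts the future by a present bias $\beta \in (0,1]$.
One way to guide such an agent is to delete edges.
Doing so optimally is NP-hard~\cite{TTWXX}, and it remains so within a factor of order $\sqrt{n}$ on graphs with $n$ nodes~\cite{AK}.
More recent work studies the parameterized complexity of deleting and adding edges~\cite{FS,BDIS}.
Other variants of the model let the bias be drawn at random in each step~\cite{GILP} or replace path finding by other optimization tasks~\cite{FFG}.

The two papers closest to ours are by Albers and Kraft.
In~\cite{AK2} they introduce penalty fees for a known $\beta$.
They give a $2$-approximation of the minimum reward and prove NP-hardness for ratios below $1.08192$.
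In~\cite{AK3} they assume only that $\beta$ belongs to a set $B$.
For an unknown but fixed bias, they show that the required reward grows by a factor of at most $2$, and they give instances on which this {\em price of uncertainty} approaches $1.1$.
For a bias that changes over time, they bound the corresponding {\em price of variability} by $1+\tau$, where $\tau = \max B/\min B$, and give an asymptotic lower bound of $\tau/2$.
Both upper bounds come with approximation algorithms of the same ratio.
We know of no later improvement of these bounds.\footnote{Incentive design in this model is also the subject of Kraft's dissertation~\cite{K}, whose full text we have not consulted.}

\subsection{Results for an Uncertain Present Bias}

Let $\rho = 1.9093\ldots$ be the unique solution in $(1,2)$ of
\begin{equation}\label{eq:rho}
	\ln\frac{\rho}{2-\rho} = 2 + \frac{2}{\rho}.
\end{equation}
In Section~\ref{sec:upb} we prove that the price of uncertainty never exceeds $\rho$ and comes arbitrarily close to it (Theorem~\ref{thm:pou}).
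The upper bound yields a polynomial time $(\rho+\varepsilon)$-approximation (Corollary~\ref{cor:approx}), which improves on the ratio $2$ even for a known bias.
We then show that no ratio below $\rho$ is possible unless ${\rm P}={\rm NP}$, again even for a known bias (Theorem~\ref{thm:hard}).
This closes the approximability gaps for a fixed bias in both~\cite{AK2} and~\cite{AK3}.

Our algorithm keeps the outline of Albers and Kraft, who confine the agent to a minmax path and a tree of cheapest paths.
What is new is the choice of fees and their analysis.
Each fee is set according to the reward and to the fees that lie ahead, and a potential function controls how the fees accumulate.
Both lower bounds rest on one graph that forces this accumulation.
For the hardness result we arrange copies of this graph much like the columns in the vector scheduling reduction of~\cite{AK3}, and we use Chekuri and Khanna's idea of indexing the copies by cliques~\cite{CK}; see also~\cite{S}.

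\subsection{Results for a Variable Present Bias}

In Section~\ref{sec:vpb} we show that the price of variability is at most $\max\{\tau,4\}$, and that it can be arbitrarily close to $\tau$ for every $\tau > 1$.
Its worst-case value is therefore exactly $\tau$ whenever $\tau \geq 4$ (Theorem~\ref{thm:pov}).
The lower bound is a short observation about a graph from~\cite{AK2}, while the upper bound needs a second potential function.
We do not determine the exact value for $1 < \tau < 4$.

\section{The Model}
\label{sec:model}

A {\em task graph} is a directed acyclic graph $G = (V,E)$ with $n$ nodes, edge costs $c(e) \geq 0$, a start $s$ and a target $t$ that is reachable from every node.
We write $d(v)$ for the cost of a cheapest path from $v$ to $t$.
A {\em cost configuration} $\tc$ adds a fee $\tc(e) \geq 0$ to each edge.
The cost of a cheapest path from $v$ to $t$ including fees is the {\em distance} $\dc(v)$.

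A reward $r$ is placed at $t$.
An agent with present bias $\beta$ values it at $\beta r$, and she values the cost of continuing along $(v,w)$ at $c(v,w) + \tc(v,w) + \beta\dc(w)$.
It is convenient to divide both quantities by $\beta$.
We call
\[\pi_\beta(v,w) = \frac{c(v,w) + \tc(v,w)}{\beta} + \dc(w)\]
the {\em demand} of $(v,w)$.
At a node $v \neq t$ the agent quits if all outgoing edges have a demand above $r$.
Otherwise she takes an edge of lowest demand.
She {\em can reach} a node if some way of breaking ties leads her there from $s$, and $\tc$ is {\em motivating} if she does not quit at any node she can reach.

\subsection{Uncertainty and Variability}

A {\em present bias set} is a non-empty compact set $B \subset (0,1]$.
Throughout, $b = \min B$, and $\tau = \max B/b$ is the {\em range} of $B$.
Our algorithms only need to know $\min B$ and $\max B$.
Let $r(G,B)$ be the infimum of the rewards for which a single cost configuration is motivating for every fixed $\beta \in B$.
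Let $r(G,B^V)$ be the same infimum when the agent may have a different bias $\beta(v) \in B$ at each node $v$.

\begin{definition}[Albers and Kraft~\cite{AK3}]
	The price of uncertainty and the price of variability of $G$ and $B$ are, respectively,
	\[\frac{r(G,B)}{\sup_{\beta \in B} r(G,\{\beta\})} \qquad\text{and}\qquad \frac{r(G,B^V)}{\sup_{\beta \in B} r(G,\{\beta\})}.\]
\end{definition}

If $d(s) = 0$, no reward is needed at all, and we disregard this case.
As in~\cite{AK3}, the problems of computing $r(G,B)$ and $r(G,B^V)$ are called UPB-OPT and VPB-OPT.
A $\varrho$-approximation returns a value between the optimum and $\varrho$ times the optimum.

\subsection{Minmax Paths and Detours}
\label{sec:detours}

Both of our algorithms start from the following construction of~\cite{AK2,AK3}.
Let $P$ be a path from $s$ to $t$ that minimizes
\[L = \max\{c(v,w)/b + d(w) \mid (v,w) \in P\}.\]
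This {\em minmax path} can be found in polynomial time.
Fees do not lower demands, so an agent with bias $b$ meets a demand of at least $L$ on any path to $t$.
Hence $L \leq r(G,\{b\})$.
When proving upper bounds we scale the costs so that $L = 1$.
Then
\begin{equation}\label{eq:minmax}
	d(v) \leq c(v,w)/\beta + d(w) \leq 1 \qquad\text{for all } (v,w) \in P \text{ and } \beta \in [b,1].
\end{equation}

Let $T$ contain, for each $v \neq t$, the first edge of one cheapest path from $v$ to $t$.
If the intended reward is $R$, we put a fee of $R+1$ on all edges outside $P \cup T$.
Every plan that uses such an edge then demands more than $R$.
Thus, wherever the lowest demand in the subgraph $P \cup T$ is at most $R$, the agent makes the same choices in $G$ as in the subgraph.
We may therefore treat these edges as deleted.

For a node $v \neq t$ of $P$, follow $T$ from $v$ up to the next node $u(v)$ that lies on $P$.
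As $G$ is acyclic, $u(v)$ comes after $v$ on $P$.
The path just followed has cost $x = d(v) - d(u(v))$.
Unless it is a single edge of $P$, we call it the {\em detour} at $v$.
At $v$ the agent can only continue on $P$ or enter the detour, and inside a detour she has no choice of direction.

All further fees will be placed on first edges of detours.
We assign them in reverse order along $P$, so $y = \dc(u(v))$ is final by the time $v$ is processed.
Let $p$ be the fee assigned at $v$, with $p = 0$ if there is no detour.
The definitions give three bounds:
\begin{itemize}
	\item[(D1)] The distance of $v$ is at most $p + x + y$.
	\item[(D2)] The first edge of the detour has a demand of at least $p/\beta + x + y$.
	\item[(D3)] Every other edge of the detour has a demand of at most $x/\beta + y$.
\end{itemize}

\section{Uncertain Present Bias}
\label{sec:upb}

We first explain where $\rho$ comes from.
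Suppose the reward is $R$ and we manage to keep the demands along $P$ below some level $M < R$.
By (D3), a detour is harmless to all agents with $\beta \geq x/(R-y)$.
By (D2), a fee of $x(M-x-y)/(R-y)$ keeps all other agents out of it.
For small $x$, a detour thus raises the distance by about $x\,(1 + (M-y)/(R-y))$.
The question is whether detours of total cost $1$ can raise the distance from $0$ to more than $M$.

\subsection{A Potential Function}

For $0 < M < R$ and $y \in [0,M]$ define
\[\psi(y) = \Bigl(1 + \frac{M-y}{R-y}\Bigr)^{-1} \qquad\text{and}\qquad \Psi(y) = \int_0^y \psi(z)\,dz.\]
Informally, $\Psi(y)$ is the least original cost that can be inflated to a distance of $y$.
We write $\Psi_{R,M}$ if the parameters matter.
Note that $\psi$ is positive and increasing, and that $\psi(y) < 1$ for $y < M$.

\begin{lemma}\label{lem:rho}
	For every $R > 0$, the maximum of $\Psi_{R,M}(M)$ over $M \in (0,R)$ is $R/\rho$.
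	It is attained at $M = (\rho-1)R$.
\end{lemma}

\begin{proof}
	Write $M = \mu R$.
	Integrating $\psi(y) = \frac12 + \frac{R-M}{2(R+M-2y)}$ gives $\Psi_{R,M}(M) = Rf(\mu)$, where
	\[f(\mu) = \frac{\mu}{2} + \frac{1-\mu}{4}\ln\frac{1+\mu}{1-\mu} \qquad\text{and}\qquad 4f'(\mu) = 2 + \frac{2}{1+\mu} - \ln\frac{1+\mu}{1-\mu}.\]
	The last expression decreases strictly from $4$ to $-\infty$ on $(0,1)$, and by~\eqref{eq:rho} it vanishes at $\mu = \rho-1$.
	There we have $f(\mu) = (\rho-1)/2 + (2-\rho)(2+2/\rho)/4 = 1/\rho$.
\end{proof}

The next lemma shows that large detours are no worse than small ones.

\begin{lemma}\label{lem:step}
	Let $x,y \geq 0$ with $x + y \leq M$, and let $y' = x + y + x(M-x-y)/(R-y)$.
	Then $y' \leq M$ and $\Psi(y') \leq \Psi(y) + x$.
\end{lemma}

\begin{proof}
	Fix $y$ and regard $y'$ as a function of $x \in [0,M-y]$.
	Put $D = R-M$, $z = M-x-y$ and $\theta = 1 - x/(R-y) = (D+z)/(R-y)$.
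	Then $0 < \theta \leq 1$ and $M - y' = \theta z \geq 0$.
	Moreover,
	\[\frac{dy'}{dx} = \theta + \frac{z}{R-y} = \theta + \frac{\theta z}{D+z} \leq 1 + \frac{\theta z}{D + \theta z} = \frac{1}{\psi(y')}.\]
	So the derivative of $\Psi(y')$ with respect to $x$ is at most $1$.
	Since $y' = y$ for $x = 0$, the claim follows.
\end{proof}

\subsection{Bounding the Price of Uncertainty from Below}
\label{sec:lower}

If $R < \rho$, Lemma~\ref{lem:rho} suggests that for every level $M < R$ there is a path of cost less than $1$ that has to be inflated to almost $M$.
We can spend the remaining cost on raising the level a little and then repeat the process until the level reaches $R$.
The following graph, which we call a {\em ladder}, carries this out.

Fix a rational $R \in (1,\rho)$ and a number $\delta > 0$ such that $1/\delta$ is integral and $R/\rho \leq 1 - 4\delta$.
Fix also a sequence $\beta_1,\beta_2,\ldots \in (0,\delta/4]$ whose sum diverges.
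Define the levels $M_h = 1 + h\delta$, and let $K$ be the first index with $M_K \geq R$.
Note that $M_K \leq 2$.
The ladder consists of {\em cells} $1,2,\ldots$, grouped consecutively into {\em stages} $0,\ldots,K$.
Each cell $i$ has a cost $x_i$ and an intended distance $y_i$.
The first cell of every stage has $x_i = y_i = \delta$, and stage $K$ has no other cell.
In a stage $h < K$, as long as the latest cell $i-1$ satisfies $y_{i-1} < M_h - \delta$, we append a cell $i$ with
\begin{equation}\label{eq:cell}
	x_i = \beta_i(R - y_{i-1}) \qquad\text{and}\qquad y_i = \beta_iM_h + (1-\beta_i)(x_i + y_{i-1}).
\end{equation}

\begin{lemma}\label{lem:stage}
	Every stage $h$ is finite.
	Its cells satisfy $y_i \leq M_h$, and their costs $x_i$ sum to at most $1 - 2\delta$.
\end{lemma}

\begin{proof}
	This is clear for $h = K$, so let $h < K$.
	An appended cell satisfies $0 < x_i \leq 2\beta_i$ and
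	\begin{equation}\label{eq:inc}
		\beta_i\delta \;<\; y_i - y_{i-1} = \beta_i(M_h - y_{i-1}) + (1-\beta_i)x_i \;\leq\; 4\beta_i \;\leq\; \delta.
	\end{equation}
	Hence $y_i \leq M_h$, and the stage ends because $\sum_i \beta_i$ diverges.
	Now take $\psi$ and $\Psi$ with parameters $R$ and $M_h$.
	Substituting $\beta_i = x_i/(R-y_{i-1})$ in the first summand of~\eqref{eq:inc} shows that $y_i - y_{i-1} \geq (1-\beta_i)x_i/\psi(y_{i-1})$.
	As $\psi$ is increasing, we get $(1-\delta/4)x_i \leq \Psi(y_i) - \Psi(y_{i-1})$.
	By Lemma~\ref{lem:rho}, the total cost of the stage is at most
	\[\delta + \frac{\Psi(M_h)}{1-\delta/4} \leq \delta + \frac{1-4\delta}{1-\delta/4} \leq 1 - 2\delta. \qedhere\]
\end{proof}

Let $N$ be the number of cells, and choose $\gamma \in (0,1)$ such that $2/\gamma$ is integral.
Cell $i$ of stage $h$ has an {\em entry} $u_i$ and the following parts, shown in Figure~\ref{fig:cell}.
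\begin{itemize}
	\item A {\em bait edge} $(u_i,w_i)$ of cost $0$.
	The only edge leaving $w_i$ has cost $x_i$.
	It leads to $t$ if $i$ is the first cell of its stage, and to $u_{i-1}$ otherwise.
	\item A {\em corridor}, which is a path from $u_i$ with $2/\gamma$ edges of cost $\gamma$.
	Its inner nodes are new, and its end node will depend on the application.
	\item An {\em exit} edge from every inner node of the corridor.
	If $h = 0$, it costs $1$ and leads to $t$.
	Otherwise it costs $2\delta$ and leads to the entry of the last cell of stage $h-1$.
\end{itemize}
The {\em rail} of $u_i$ is the path $u_i,w_i,u_{i-1},w_{i-1},\ldots,t$.
It stays within one stage and therefore costs at most $1-2\delta$.
When we say that a task graph {\em contains} a ladder, we require that no further edges leave the nodes $u_i$, the nodes $w_i$ or the inner nodes of the corridors.

\begin{figure}[t]
	\centering
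	\begin{tikzpicture}[scale=0.875, nst/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt}, est/.style={draw,>=latex,->}]
		\node[nst] (u) at (0,0) [label=left:{\small $u_i$}] {};
		\node[nst] (w) at (4,1.3) [label=above:{\small $w_i$}] {};
		\node[nst] (n) at (9,1.3) [label=right:{\small $u_{i-1}$ or $t$}] {};
		\node[nst] (c1) at (2,0) {};
		\node[nst] (c2) at (4,0) {};
		\node[nst] (c3) at (7,0) {};
		\node[nst] (e) at (9,0) [label=right:{\small end of the corridor}] {};
		\node[nst] (x) at (4,-1.6) [label=below:{\small last entry of stage $h-1$}] {};
		\node at (5.5,0) {$\dots$};
		\path (u) edge[est] node[above] {\small $0$} (w)
		(w) edge[est] node[above] {\small $x_i$} (n)
		(u) edge[est] node[below] {\small $\gamma$} (c1)
		(c1) edge[est] node[above] {\small $\gamma$} (c2)
		(c2) edge (5,0)
		(6,0) edge[est] (c3)
		(c3) edge[est] node[above] {\small $\gamma$} (e)
		(c1) edge[est] node[below left] {\small $2\delta$} (x)
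		(c2) edge[est] node[right] {\small $2\delta$} (x)
		(c3) edge[est] node[below right] {\small $2\delta$} (x);
	\end{tikzpicture}
	\caption{Cell $i$ in a stage $h \geq 1$ of a ladder}\label{fig:cell}
\end{figure}

The next two lemmas say that a ladder is expensive if every cell is visited by the agent it was built for, and cheap if its rails carry few fees.

\begin{lemma}\label{lem:force}
	Let $G$ contain a ladder, where the edge leaving each $w_i$ may cost more than $x_i$.
	Suppose that, for a reward $r$ and each $i \leq N$, the configuration $\tc$ is motivating for the bias $\beta_i$ and an agent with this bias can reach $u_i$.
	Then $r \geq R$.
\end{lemma}

\begin{proof}
	Assume $r < R$.
	We prove three claims by induction on $i$, where $h$ is the stage of cell $i$:
	(a)~Every path from $u_i$ to $t$ that starts along the corridor costs at least $M_h$, including fees.
	(b)~For the bias $\beta_i$, the bait edge at $u_i$ has a strictly higher demand than the first corridor edge.
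	(c)~$\dc(u_i) \geq y_i$.

	A path as in (a) either runs through the whole corridor, which costs $2 \geq M_h$, or takes an exit.
	For $h = 0$ the exit costs $M_0$.
	For $h \geq 1$ it costs $2\delta$ and leads to a node whose distance is at least $M_{h-1} - \delta$ by induction.
	This proves (a).

	For (b), consider the demand of the edge leaving $w_i$ for the bias $\beta_i$.
	If $i$ is the first cell of its stage, it is at least $\delta/\beta_i \geq 4$.
	Otherwise it is at least $x_i/\beta_i + y_{i-1} = R$ by induction.
	In both cases the agent would quit at $w_i$.
	She can reach $u_i$ and $\tc$ is motivating, so the bait edge is not an edge of lowest demand.

	Claim (c) is immediate for the first cell of a stage, because every path from its entry costs at least $\delta$.
	For any other cell, let $p$ be the fee on the bait edge and let $Y = \dc(w_i) \geq x_i + y_{i-1}$.
	By (a), the first corridor edge has a demand of at least $M_h$, so (b) gives $p/\beta_i + Y > M_h$.
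	Therefore
	\[p + Y > \beta_iM_h + (1-\beta_i)Y \geq y_i.\]
	Paths that start along the corridor cost at least $M_h \geq y_i$ as well.
	This proves (c).

	By (a) and (b), the lowest demand at $u_N$ for the bias $\beta_N$ is at least $M_K \geq R > r$.
	So this agent quits at $u_N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cheap}
	Let $G$ contain a ladder whose corridors and exits carry no fees, and let $\Delta \geq 0$.
	Suppose that every rail costs at most $1 - 2\delta + \Delta$ including fees, and that every corridor ends in a node of distance at most $1+\Delta$.
	Then every corridor edge has a demand of at most $1 + \Delta + \gamma/\beta$ for the bias $\beta$.
\end{lemma}

\begin{proof}
	From an inner node of a corridor, take the exit and then, unless it leads to $t$, a rail.
	This costs at most $1+\Delta$.
	So the head of every corridor edge has a distance of at most $1+\Delta$.
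\end{proof}

To separate an uncertain bias from a known one, we spread the $\beta_i$ over many scales.
A known agent then needs to be kept out of only a small part of the ladder.

\begin{proposition}\label{prop:lower}
	There are task graphs and present bias sets of the form $B = [b,1]$ whose price of uncertainty exceeds any given number below $\rho$.
\end{proposition}

\begin{proof}
	Fix a rational $R \in (1,\rho)$ and $\varepsilon \in (0,1/5)$.
	Choose $\delta \leq \varepsilon^2$ as above and put $\omega = \delta/4$.
	For $g = 1,2,\ldots$ in turn, let the sequence $(\beta_i)$ take the value $\omega^g$ exactly $\omega^{1-g}$ times.
	Each value contributes $\omega$ to the sum, which therefore diverges.
	By the geometric series, at most $2\omega/\theta$ terms of the sequence are greater than or equal to any given $\theta > 0$.

	Let $b = \beta_N$, $B = [b,1]$ and $\gamma = \delta b$.
	The graph $G$ is the resulting ladder with $s = u_N$, where the corridor of cell $i$ ends in $u_{i-1}$.
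	Here $u_0$ is a new node with an edge of cost $0$ to $t$.

	We first show that $r(G,B) \geq R$.
	Assume that some $\tc$ is motivating for all $\beta \in B$ with a reward $r < R$.
	For the bias $\beta_i$, an edge of cost at least $\delta$ has a demand of at least $4$.
	So this agent takes no exit and no edge from a node $w_j$ to $t$.
	All remaining routes from an entry $u_j$ lead to $u_{j-1}$.
	Since she arrives at $t$, she visits every entry.
	This contradicts Lemma~\ref{lem:force}.

	Next we show that $r(G,\{\beta\}) \leq 1 + 5\varepsilon$ for each $\beta \in B$.
	Put a fee of $2\beta$ on the bait edge of every cell with $x_i > \varepsilon\beta$, and no fee elsewhere.
	Consider one stage.
	If its first cell is charged, then $\varepsilon\beta < \delta$ and the fee is less than $2\delta/\varepsilon \leq 2\varepsilon$.
	Any other charged cell satisfies $\beta_i \geq x_i/2 > \varepsilon\beta/2$.
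	There are at most $4\omega/(\varepsilon\beta) = \delta/(\varepsilon\beta)$ such cells, and their fees sum to at most $2\delta/\varepsilon \leq 2\varepsilon$.
	Thus every rail costs at most $1 - 2\delta + 4\varepsilon$, and Lemma~\ref{lem:cheap} applies with $\Delta = 4\varepsilon$.

	As $\gamma/\beta \leq \varepsilon$, a reward of $1+5\varepsilon$ covers the demand of every corridor edge.
	A charged bait edge has a demand of at least $2$ and is never taken.
	If the agent takes an uncharged bait edge, her next edge has a demand of at most $x_i/\beta + 1 + 4\varepsilon \leq 1 + 5\varepsilon$.
	So she never quits.
	The price of uncertainty is therefore at least $R/(1+5\varepsilon)$, and we let $R \to \rho$ and $\varepsilon \to 0$.
\end{proof}

\subsection{Bounding the Price of Uncertainty from Above}

Algorithm~\ref{alg:fees}, {\sc CalibratedFees}, assigns the fees described at the start of this section.
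Its parameter $\eta \geq 0$ serves only to keep the encoding length of the fees small.
For $\eta = 0$ no rounding takes place.

\begin{algorithm}[t]
	\caption{{\sc CalibratedFees} with parameters $R$, $M$ and $\eta$}\label{alg:fees}
	compute $P$ and $T$, and scale the costs so that $L = 1$\;
	put a fee of $R+1$ on every edge outside $P \cup T$\;
	\ForEach{node $v \neq t$ of $P$ that has a detour, in reverse order}{
		$x \gets d(v) - d(u(v))$ and $y \gets \dc(u(v))$\;
		$p \gets x(M-x-y)/(R-y)$, rounded up to a multiple of $\eta$\;
		put a fee of $p$ on the first edge of the detour\;
	}
	\Return the resulting configuration $\tc$\;
\end{algorithm}

\begin{proposition}\label{prop:upper}
	Let $0 < M < R$ and $\Psi_{R,M}(M) \geq 1 + n\eta$.
	Then {\sc CalibratedFees} returns a cost configuration that is motivating for the reward $R$ and every fixed $\beta \in [b,1]$.
\end{proposition}

\begin{proof}
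	For a node $v$ of $P$, let $k(v) < n$ be the number of edges of $P$ between $v$ and $t$.
	We show by induction on $k(v)$ that the fees are well defined and non-negative and that
	\begin{equation}\label{eq:inv}
		\dc(v) \leq M \qquad\text{and}\qquad \Psi(\dc(v)) \leq d(v) + k(v)\eta.
	\end{equation}
	This holds for $t$.
	For $v \neq t$, let $x$ and $y$ be as in Section~\ref{sec:detours}.
	The induction hypothesis for $u(v)$ and the bound $d(v) \leq 1$ from~\eqref{eq:minmax} give $y \leq M$ and
	\begin{equation}\label{eq:room}
		\Psi(y) + x \leq d(v) + (k(v)-1)\eta \leq \Psi(M) - \eta.
	\end{equation}
	In particular, $x \leq \int_y^M \psi(z)\,dz$.
	Since $\psi < 1$ on $[0,M)$, it follows that
	\begin{equation}\label{eq:strict}
		x + y \leq M, \qquad\text{with strict inequality if } x > 0.
	\end{equation}
	So the fee at $v$ is non-negative, and Lemma~\ref{lem:step} applies.
	With $y'$ as in that lemma, (D1) yields $\dc(v) \leq y' + \eta$, whether or not $v$ has a detour.
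	The lemma and~\eqref{eq:room} give $\Psi(y') \leq \Psi(M) - \eta$.
	Because $\psi \leq 1$, this implies $y' + \eta \leq M$, and
	\[\Psi(\dc(v)) \leq \Psi(y') + \eta \leq \Psi(y) + x + \eta \leq d(v) + k(v)\eta.\]
	This establishes~\eqref{eq:inv}.

	Now let $\beta \in [b,1]$, and let $(v,w)$ be an edge of $P$.
	It carries no fee, so~\eqref{eq:minmax} and~\eqref{eq:inv} yield
	\[\pi_\beta(v,w) \leq 1 - d(w) + \dc(w) \leq \Psi(M) - \Psi(\dc(w)) + \dc(w) \leq M.\]
	Hence the agent does not quit at $v$, and she enters the detour at $v$ only if its first edge has a demand of at most $M$.
	Suppose she does.
	By (D2),
	\[\frac{x(M-x-y)}{\beta(R-y)} \leq M - x - y.\]
	If $x > 0$, then~\eqref{eq:strict} lets us divide by $M-x-y$, and we obtain $x/\beta + y \leq R$.
	If $x = 0$, the same bound holds because $y \leq M$.
	By (D3), the agent completes the detour and returns to $P$.
	Thus she never quits.
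\end{proof}

Together with the ladder, this gives our main result.

\begin{theorem}\label{thm:pou}
	Every task graph $G$ and present bias set $B$ satisfy $r(G,B) \leq \rho \cdot r(G,\{\min B\})$.
	The supremum of the price of uncertainty over all instances is exactly $\rho$.
\end{theorem}

\begin{proof}
	Take $R = \rho$, $M = \rho(\rho-1)$ and $\eta = 0$.
	Then $\Psi(M) = 1$ by Lemma~\ref{lem:rho}.
	After undoing the scaling, Proposition~\ref{prop:upper} shows that $r(G,B) \leq \rho L \leq \rho \cdot r(G,\{b\})$.
	Proposition~\ref{prop:lower} provides the matching lower bound.
\end{proof}

\begin{corollary}\label{cor:approx}
	For every fixed $\varepsilon > 0$, a $(\rho+\varepsilon)$-approximation of UPB-OPT and a corresponding cost configuration can be computed in polynomial time.
\end{corollary}

\begin{proof}
	Fix a rational $R \in (\rho,\rho+\varepsilon]$.
	By Lemma~\ref{lem:rho} and continuity, there are rational constants $M \in (0,R)$ and $\xi > 0$ with $\Psi_{R,M}(M) \geq 1 + \xi$.
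	Run {\sc CalibratedFees} with $\eta = \xi/n$ and return the reward $RL$.
	Each fee on a detour is a multiple of $\eta$ of size at most $M + \eta$, so all numbers have polynomial encoding length.
\end{proof}

\subsection{Hardness of Approximation}

In Proposition~\ref{prop:lower}, uncertainty forces fees onto the whole ladder.
If the bias is known, a poor choice of route can do the same.
We construct a graph with many ladders in which a route corresponds to a coloring, and in which a monochromatic clique makes the agent visit an entire ladder.
We rely on Zuckerman's theorem~\cite{Z}: for every $\varepsilon > 0$, it is NP-hard to approximate the chromatic number $\chi(H)$ of a graph $H$ with $\nu$ vertices within a factor of $\nu^{1-\varepsilon}$.

\begin{theorem}\label{thm:hard}
	For every $\varrho \in [1,\rho)$ there is a rational $\beta \in (0,1)$ such that $r(G,\{\beta\})$ has no polynomial time $\varrho$-approximation unless ${\rm P}={\rm NP}$.
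	In particular, the same holds for UPB-OPT.
\end{theorem}

\begin{proof}
	Fix a rational $R \in (\varrho,\rho)$ and choose $\delta$ as in Section~\ref{sec:lower}.
	Let $k$ be an integer so large that $r_0 = 1 + 7/(\delta k)$ satisfies $\varrho r_0 < R$.
	In particular, $k > 7/\delta$.
	Put $\beta = 1/k^2$ and $\gamma = 1/k^3$, and build the ladder for the constant sequence $\beta_i = \beta$.
	By~\eqref{eq:inc}, every stage has at most $2k^2/\delta$ cells, and stage $0$ has at least $(1-2\delta)k^2/4 > k$ cells.

	Cut the cells $1,\ldots,N$ into {\em blocks} $1,\ldots,q$ of $k$ consecutive cells each, except that the last block may be shorter.
	Then $q \geq 2$ is a constant.
	For the lowest cell $i$ of each block, raise the cost of the edge leaving $w_i$ by $2\beta$.
	This will keep the agent from following a rail from one block into another.
	A rail meets at most $2k/\delta$ of these cells, so it now costs at most $1 - 2\delta + 4/(\delta k)$.

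	Given a graph $H$ with vertices $1,\ldots,\nu$ and a number of colors $m \leq \nu$, we construct a task graph $G_m$.
	For every color $j$ and every clique $\{v_1 < \dots < v_q\}$ of $H$, it contains a copy of the modified ladder.
	All copies share the target $t$.
	Block $\ell$ of this copy is {\em owned} by the pair $(v_\ell,j)$.
	We add nodes $z_0,\ldots,z_\nu$ and set $s = z_\nu$.
	Each $z_v$ has an edge to $t$, of cost $0$ if $v = 0$ and of cost $1$ otherwise.

	For every pair $(v,j)$ we string the blocks it owns, in any order, into a {\em lane} from $z_v$ to $z_{v-1}$.
	The lane begins with an edge of cost $0$ from $z_v$ to a new node $z_{v,j}$.
	A second edge of cost $0$ leads to the highest entry of its first block, or to $z_{v-1}$ if the pair owns no block.
	Within a block, the corridor of cell $i$ ends in $u_{i-1}$.
	The corridor of the lowest cell instead ends in the highest entry of the next block of the lane, or in $z_{v-1}$ if there is none.
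	Every edge moves forward along a lane, leads to a lane of a smaller vertex, or ends in $t$.
	So $G_m$ is acyclic, and its size is polynomial because $q$ is constant.
	We claim the following:
	\begin{itemize}
		\item[(a)] If $\chi(H) \leq m$, then $r(G_m,\{\beta\}) \leq r_0$.
		\item[(b)] If $r(G_m,\{\beta\}) < R$, then the vertices of $H$ can be partitioned into $m$ classes, none of which contains a clique of size $q$.
	\end{itemize}

	To prove (a), fix a proper coloring and call the lane of $(v,j)$ {\em chosen} if $v$ has color $j$.
	Put a fee of $2\beta$ on the first edge of every lane that is not chosen and on every bait edge in a chosen lane.
	A clique has at most one vertex of each color, so each ladder has at most one block in a chosen lane.
	The fees on a rail therefore sum to at most $2\beta k = 2/k$.
	With $\Delta = 4/(\delta k) + 2/k$, all entries and all nodes $z_v$ and $z_{v,j}$ have a distance of at most $1+\Delta$, and Lemma~\ref{lem:cheap} applies to every ladder.
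	Hence the first two edges and all corridor edges of a chosen lane have a demand of at most $1 + \Delta + 1/k \leq r_0$.
	In contrast, charged edges, exits and the edges $(z_v,t)$ with $v \geq 1$ have a demand of at least $2 > r_0$.
	So the agent follows the corridors of the chosen lanes to $z_0$ and reaches $t$.

	To prove (b), take a configuration that is motivating for a reward $r < R$ and fix one walk of the agent.
	Since $r < 2$, she uses no edge of cost $2\beta$ or more.
	This excludes the exits, the edges $(w_i,t)$, the edges $(z_v,t)$ with $v \geq 1$, and the edges whose cost we raised.
	Consequently, she traverses exactly one lane $(v,j)$ for each vertex $v$ and visits every entry of that lane.
	Put $v$ into class $j$.
	If class $j$ contained a clique of size $q$, she would visit all entries of the ladder that belongs to this clique and to $j$.
	Lemma~\ref{lem:force} would then give $r \geq R$, a contradiction.

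	We finish with the Ramsey argument of Chekuri and Khanna~\cite{CK}.
	Suppose that a polynomial time $\varrho$-approximation exists.
	Run it on $G_1,\ldots,G_\nu$ and let $m$ be the first index for which its output is less than $R$.
	By (a), this index exists and $m \leq \chi(H)$.
	By (b), $H$ splits into $m$ classes without cliques of size $q$.
	A graph with at least $\binom{q+\ell-2}{q-1}$ vertices has a clique of size $q$ or an independent set of size $\ell$~\cite{ES}, and $\binom{q+\ell-2}{q-1} \leq \ell^q$.
	So any $\nu'$ vertices of one class contain an independent set of size $\lfloor (\nu')^{1/q} \rfloor$.
	Removing such sets halves the number of vertices after $\mathcal{O}((\nu')^{1-1/q})$ steps, and thus colors the whole class with $\mathcal{O}(\nu^{1-1/q})$ colors.
	We have computed a number $m$ with $m \leq \chi(H) \leq \mathcal{O}(\nu^{1-1/q}) \cdot m$.
	By Zuckerman's theorem, ${\rm P}={\rm NP}$.
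\end{proof}

\section{Variable Present Bias}
\label{sec:vpb}

{\sc CalibratedFees} lets mildly biased agents enter detours that only they can finish.
This is unsafe if the bias may change on the way.
A detour that some bias in $B$ cannot handle must now be closed to all of them.

\subsection{Bounding the Price of Variability from Below}

Up to the choice of parameters, the following graph is the one Albers and Kraft use to compare fees with the deletion of edges~\cite{AK2}.

\begin{proposition}\label{prop:vlower}
	For every $\tau > 1$ and $B = \{1/\tau,1\}$, there are task graphs whose price of variability exceeds any given number below $\tau$.
\end{proposition}

\begin{proof}
	Let $b = 1/\tau$ and $\varepsilon > 0$.
	Take a path from $s$ to $t$ of total cost $\tau$ whose edges all have the same cost $\gamma < (1-b)\varepsilon$.
	Every node of the path other than $t$ has an edge of cost $0$ to an additional node $w$, and $(w,t)$ costs $1$.

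	Clearly $r(G,\{1\}) = 1$.
	For the fixed bias $b$, put a fee of $\varepsilon$ on all edges into $w$.
	Their demand becomes $1 + \varepsilon/b$, while the edges of the path have a demand of at most $\gamma/b + \varepsilon + 1 < 1 + \varepsilon/b$.
	So the agent stays on the path, and $r(G,\{b\}) \leq 1 + \tau\varepsilon$.

	Now let the bias be $b$ at $w$ and $1$ elsewhere, and assume that some configuration is motivating for a reward $r < \tau$.
	The agent follows a path that is cheapest including fees.
	As she does not quit at $s$, this path costs less than $\tau$ and must pass through $w$.
	There she meets a demand of at least $\tau$ and quits, a contradiction.
	Hence the price of variability is at least $\tau/(1+\tau\varepsilon)$.
\end{proof}

\subsection{Bounding the Price of Variability from Above}

Let $a = \max B$, and assume for now that $a < 1$.
We use the parameters
\[R = \max\{\tau,4\}, \qquad M = R-1, \qquad \kappa = a/R, \qquad \lambda = (1-a)(1-\kappa).\]
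Note that $\kappa \leq b$ and $1 - \lambda = \kappa(R+1-a) \geq a$.
The algorithm {\sc ThresholdFees} proceeds like Algorithm~\ref{alg:fees}, except that the fee of a detour is
\[p = \begin{cases} 0 & \text{if } x \leq \kappa(R-y),\\ a(M-x-y) & \text{otherwise.}\end{cases}\]
A single fee can now be large, but it then uses up much of the gap between the distance and $M$, so the fees assigned after it are small.
To quantify this, let $g$ be a real number and define
\[F(g) = a\sum_{j \geq 0}\max\{g_j,0\}, \qquad\text{where } g_0 = g \text{ and } g_{j+1} = \lambda g_j - \kappa.\]
The sum is finite because $g_j$ converges to a negative number.
The function $F$ is non-decreasing and has a Lipschitz constant of at most $a/(1-\lambda) \leq 1$.
For $g \geq 0$ it satisfies $F(g) = ag + F(\lambda g - \kappa)$.
Our potential is
\[\Phi(y) = F\bigl(M - y - \kappa(R-y)\bigr) = F\bigl((1-\kappa)(M-y) - \kappa\bigr).\]
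It will bound the fees that can still accumulate once the distance has reached $y$.
By the properties of $F$, the function $\Phi$ is non-negative and non-increasing, while $y + \Phi(y)$ is non-decreasing.

\begin{lemma}\label{lem:total}
	$\Phi(0) < R - 2$.
\end{lemma}

\begin{proof}
	Consider the sequence that starts with $g_0 = M - \kappa R = R - 1 - a > 0$, and let $k \geq 1$ be the first index with $g_k \leq 0$.
	Summing the recurrence gives $(1-\lambda)\sum_{j<k} g_j = g_0 - g_k - k\kappa$.
	Therefore
	\[\Phi(0) = \frac{Rg_0 - Rg_k - ka}{R+1-a}.\]
	Since $Rg_0 = (R-2)(R+1-a) + 2(1-a)$, the lemma is equivalent to
	\begin{equation}\label{eq:goal}
		Rg_k + ka > 2(1-a).
	\end{equation}
	From $g_{k-1} > 0$ we get $Rg_k > -a$.
	This proves~\eqref{eq:goal} if $(k+1)a \geq 2$, so assume that $a < 2/(k+1)$.

	The recurrence has the solution $g_j = (\lambda^j(R-a)^2 - 1)/(R+1-a)$.
	If $k \geq 3$, then
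	\[\lambda^k(R-a)^2 = R^2(1-a)^k\Bigl(1-\frac{a}{R}\Bigr)^{k+2} \geq 16\Bigl(\frac{k-1}{k+1}\Bigr)^k\Bigl(1-\frac{1}{2k+2}\Bigr)^{k+2} \geq 16\cdot\frac18\cdot\Bigl(\frac78\Bigr)^5 > 1.\]
	Here we used that both powers increase with $k$.
	Indeed, the logarithm of the first is $-2\sum_{i \geq 0} k^{-2i}/(2i+1)$, and the second is the product of the increasing terms $(1-\frac{1}{2(k+1)})^{k+1}$ and $1-\frac{1}{2k+2}$.
	So $k \geq 3$ would contradict $g_k \leq 0$, and we are left with $k \in \{1,2\}$.

	The recurrence gives $g_k \geq \lambda^kg_0 - k\kappa$, and thus
	\[Rg_k + ka \geq R\lambda^kg_0 = (1-a)\cdot\lambda^{k-1}(R-a)(R-1-a).\]
	For $k = 1$, the factor after $1-a$ is at least $6$.
	For $k = 2$ we have $a < 2/3$, and it is at least $\frac13\cdot\frac56\cdot\frac{10}{3}\cdot\frac73 > 2$.
	In both cases~\eqref{eq:goal} follows.
\end{proof}

\begin{theorem}\label{thm:pov}
	The price of variability is at most $\max\{\tau,4\}$.
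	For every $\tau \geq 4$, its supremum over all instances of range $\tau$ is exactly $\tau$.
\end{theorem}

\begin{proof}
	By Proposition~\ref{prop:vlower}, it suffices to give a motivating configuration for the reward $R$ when $L = 1$.
	If $a = 1$, put a fee of $R+1$ on all edges outside one cheapest path from $s$ to $t$.
	The demands on that path are at most $d(s)/b \leq \tau$, so the agent follows it to $t$.

	Now let $a < 1$ and run {\sc ThresholdFees}.
	We show by backward induction along $P$ that the fees are non-negative and that
	\begin{equation}\label{eq:vinv}
		\dc(v) + \Phi(\dc(v)) \leq d(v) + \Phi(0).
	\end{equation}
	This holds for $t$.
	For $v \neq t$, let $x$, $y$ and $p$ be as in Section~\ref{sec:detours}.
	The induction hypothesis, \eqref{eq:minmax} and Lemma~\ref{lem:total} give
	\[x + y + \Phi(y) \leq d(v) + \Phi(0) < M.\]
	Hence $z = M - x - y$ is positive, and $p \geq 0$.
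	Put $y' = x + y + p$.
	We claim that $p + \Phi(y') \leq \Phi(y)$.
	If $p = 0$, this holds because $\Phi$ is non-increasing.
	Otherwise we have $p = az$, $M - y' = (1-a)z$ and $z < M - y - \kappa(R-y)$, so
	\[p + \Phi(y') = az + F(\lambda z - \kappa) = F(z) \leq \Phi(y).\]
	It follows that $y' + \Phi(y') \leq x + y + \Phi(y) \leq d(v) + \Phi(0)$.
	Since $\dc(v) \leq y'$ by (D1), and since $y + \Phi(y)$ is non-decreasing, we obtain~\eqref{eq:vinv}.

	By~\eqref{eq:minmax} and~\eqref{eq:vinv}, every edge $(v,w)$ of $P$ has a demand of at most $1 - d(w) + \dc(w) \leq 1 + \Phi(0) < M$, whatever the current bias in $B$ is.
	So the agent does not quit on $P$.
	By (D2), the first edge of a charged detour has a demand of at least $az/\beta + x + y \geq M$ for all $\beta \leq a$, so she never takes it.
	By (D3), the demands inside an uncharged detour are at most $x/\kappa + y \leq R$ for all $\beta \in B$.
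	Thus she does not quit there either.
\end{proof}

Each fee of {\sc ThresholdFees} is zero or an affine function, with fixed coefficients, of $x$ and a distance computed earlier.
The encoding lengths therefore remain polynomial without rounding, and we obtain the following.

\begin{corollary}
	A $\max\{\tau,4\}$-approximation of VPB-OPT and a corresponding cost configuration can be computed in polynomial time.
\end{corollary}

\end{document}
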